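# A short proof of the limit theorems for a particle driven by a diffusion with jumps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pang and Sandrić proved a law of large numbers and a functional central limit theorem for a particle whose velocity is driven by a periodic, ergodic or Lévy diffusion with jumps. We derive these theorems from one identity with a complex parameter $z$, proved by Fubini's theorem. Real $z$ gives the law of large numbers and tightness. Imaginary $z$ gives the Gaussian limit. No stochastic calculus and no central limit theorem is used. In the Lévy case the proof also removes an exceptional set and a Fourier summability condition.

## 1. The theorem

A *diffusion with jumps* is a conservative càdlàg Feller process $F$ on $\mathbb R^m$ whose generator is defined on $C_c^\infty$ and is given there by

$$
Af(x)=b(x)\cdot\nabla f(x)+\tfrac12\operatorname{tr}\big(c(x)\nabla^2f(x)\big)+\int\big(f(x+y)-f(x)-y\cdot\nabla f(x)1_{|y|\le1}\big)\,\nu(x,dy),
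$$

where $b$, $c$ and $\int(1\wedge|y|^2)\,\nu(\cdot,dy)$ are bounded. These are conditions (C1)–(C3) of [PS]. We call $(b,c,\nu)$ the triplet. We write $P_t$ for the semigroup and $\mathcal F_t$ for the natural filtration. The same formula defines a bounded function $Af$ for every $f\in C_b^2$.

Fix $w=(w^1,\dots,w^d)$ with $w^i\in C_b^2(\mathbb R^m)$. The position of the particle is

$$
X_t=X_0+\bar Vt+B_t+Y_t,\qquad Y_t=\int_0^tAw(F_r)\,dr .
$$

Here $X_0$ is any random vector and $\bar V$ is a constant vector. The process $B$ is a centred Brownian motion with covariance $\Sigma$, independent of $F$. Define the bounded matrix function

$$
\begin{aligned}
\Gamma_{ij}&=A(w^iw^j)-w^iAw^j-w^jAw^i\\
&=\nabla w^i\cdot c\nabla w^j+\int\big(w^i(\cdot+y)-w^i\big)\big(w^j(\cdot+y)-w^j\big)\,\nu(\cdot,dy).
\end{aligned}
$$

"Periodic" refers to the lattice $\Lambda=\tau_1\mathbb Z\times\dots\times\tau_m\mathbb Z$, whose dual is $\Lambda^*=\{(2\pi k_j/\tau_j)_j:k\in\mathbb Z^m\}$. Let $\Pi$ be the projection onto the torus $\mathbb R^m/\Lambda$. An *invariant law of the projection* is a probability measure $\mu$ such that $\Pi F_0\sim\mu$ always implies $\Pi F_t\sim\mu$ for all $t$.

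**Theorem.** *Let $F$ be a diffusion with jumps with initial law $\rho$.*

**(a)** *Almost surely, $X_{nt}/n\to\bar Vt$ for all $t\ge0$.*

**(b)** *Suppose that, for a constant matrix $\bar\Gamma$,*

$$
\frac1t\int_0^t\Gamma(F_r)\,dr\to\bar\Gamma\quad\text{in probability.}\tag{H}
$$

*Then $\big(n^{-1/2}(X_{nt}-n\bar Vt)\big)_{t\ge0}$ converges in law to a centred Brownian motion with covariance $\Sigma+\bar\Gamma$. The convergence holds in $C([0,\infty),\mathbb R^d)$, and hence in the Skorokhod topology.*

**(c)** *Condition (H) holds with $\bar\Gamma=\int\Gamma\,d\mu$ in each of the following cases.*

- **Periodic case, every $\rho$.** *The triplet and $w$ are periodic, $F$ has a transition density $p(t,x,y)>0$ that is continuous in $(x,y)$, and $\mu$ is an invariant law of the projection. Such a law exists and is unique whenever the triplet determines the transition function of $F$.*
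- **Ergodic case.** *$F$ is ergodic with invariant law $\mu$, and $\rho$ does not charge a certain $\mu$-null set. If $F$ is strongly ergodic, meaning $\|P_t(x,\cdot)-\mu\|_{TV}\to0$ for all $x$, then every $\rho$ is allowed.*
- **Lévy case, every $\rho$.** *$F$ is a Lévy process whose symbol satisfies $q(\xi)\ne0$ for $\xi\in\Lambda^*\setminus\{0\}$, $w$ is periodic, and $\mu$ is uniform on the torus.*

## 2. Earlier work and what is new

**Known results and proofs.** The three cases are Theorems 3.1, 3.4 and 3.5 of Pang and Sandrić [PS]. They extend results for diffusions in [PSV], [BLP] and [Bh]. The proof in [PS] computes semimartingale characteristics by Itô's formula and applies a convergence theorem for semimartingales. Its Lévy case also needs a long computation with fourfold Fourier sums.

The simplest earlier route I know is the martingale approximation of Gordin–Lifšic [GL] and Bhattacharya [Bh], set out in [CCG, §3]. It remains standard; see [BRZ] for a 2026 use with Markov chains. One replaces $Y$ by a martingale with jumps, computes its bracket, checks that the jumps are small, and invokes the martingale functional central limit theorem. Both tightness and Gaussianity are then left to that theorem, whose proofs are surveyed in [Wt].

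**What is new.** Section 3 proves tightness and Gaussianity directly, in a few lines each. It works with the Lipschitz process $Y$ itself, so it needs no bracket, jump condition or càdlàg tightness criterion.

The general tools are Dynkin's formula, Lévy's continuity theorem and Kolmogorov's criterion. The last says that continuous processes $Y^n$ starting at $0$ are tight if $\mathbb E|Y^n_t-Y^n_s|^4\le C|t-s|^2$ uniformly in $n$ [RY, XIII.1.8]. Birkhoff's theorem is used only in the case whose hypothesis is ergodicity.

The statement also improves on [PS] in two ways.

- Part (a) needs no ergodicity, periodicity, moment condition or exceptional set.
- In the Lévy case, [PS] requires $\operatorname{Re}q>0$ at the nonzero frequencies. It also excludes a null set of starting points unless $\sum_{k\ne0}|k|^2|\hat w^i(k)|\big(1+(\operatorname{Re}q)^{-2}\big)<\infty$. Here $q\neq0$ suffices for every initial law.

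**Borrowed ideas.** Identity (2) below is the classical exponential martingale $f(F_t)\exp(-\int_0^t (Af/f)(F_r)\,dr)$; see [EK, Lemma 4.3.2] and [PR]. I apply it to $f=1-zu$, the first-order corrector of the perturbed test function method [PSV]. Exponential bounds from a bounded solution of the Poisson equation appear in [GO]. Section 4 uses the arguments of Doeblin and Weyl. Equidistribution of Lévy processes on compact groups is known [BE].

**How the statements of [PS] are read.** Three points need care.

1. In [PS], $\bar V$ is the mean of a law $\varrho$ attached to the Brownian motion. If $\varrho$ is its initial law, the correct value is $\bar V=0$, as $w=0$ shows. If a drift is intended, the constant $\bar V$ above covers it.
2. The frequencies are printed in [PS] as $2\pi k/(\tau_1\cdots\tau_m)$. For $m\ge2$ they must be the points of $\Lambda^*$; see Appendix A.
3. In [PS], $F$ is introduced as "determined by" its operator, and the periodic covariance is defined through an invariant law of the projection. Our proof works from either premise alone. If both are dropped, the periodic theorem is false; see Appendix B.

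The complete proof is in Sections 3 and 4. It does not use the appendices.

## 3. Proof of (a) and (b)

Fix a real $u\in C_b^2$, and write $u_r=u(F_r)$ and $a_r=Au(F_r)$. Then

$$
u_t-\int_0^ta_r\,dr\quad\text{is a martingale.}\tag{1}
$$

For $u\in C_c^\infty$ this is Dynkin's formula. In general, take $u^{(k)}\in C_c^\infty$, bounded in $C_b^2$ and converging to $u$ locally uniformly with two derivatives. Then $Au^{(k)}\to Au$ boundedly and pointwise, so (1) passes to the limit.

**Lemma.** *For $s\le t$ and $z\in\mathbb C$ with $|z|\,\|u\|_\infty\le\frac12$,*

$$
\mathbb E\left[(1-zu_t)\exp\left(\int_s^t\frac{za_r}{1-zu_r}\,dr\right)\,\middle|\,\mathcal F_s\right]=1-zu_s.\tag{2}
$$

*Proof.* For $s\le r\le t$ put

$$
f_r=1-zu_r,\qquad M_r=f_r+z\int_s^ra,\qquad G_r=\exp\int_s^r\frac{za}{f}.
$$

By (1), $M$ is a martingale. Since $f_rG_r'=za_rG_r$, Fubini's theorem gives

$$
\int_s^t(M_t-M_r)G_r'\,dr=f_t(G_t-1)-\int_s^tza_rG_r\,dr+\int_s^tza_r(G_r-1)\,dr .
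$$

The right side equals $f_tG_t-M_t$. The left side has conditional mean zero given $\mathcal F_s$, because $G_r'$ is bounded and $\mathcal F_r$-measurable. Hence $\mathbb E[f_tG_t\mid\mathcal F_s]=M_s=f_s$. ∎

### Real $z$: the law of large numbers and tightness

Scale $u$ so that $\|u\|_\infty,\|Au\|_\infty\le\frac12$, and take $z=\pm(t-s)^{-1/2}$. If $t-s\ge1$, then $\frac12\le1-zu_r\le\frac32$ and

$$
\frac{za_r}{1-zu_r}=za_r+\frac{z^2u_ra_r}{1-zu_r}\ge za_r-\frac{z^2}2 .
$$

So (2) gives $\mathbb E\exp\big(z\int_s^ta\big)\le3e^{1/2}<5$. If $0<t-s<1$, this bound is trivial because $|z\int_s^ta|\le\frac12$. Now use $x^4\le24\cosh x$ and undo the scaling:

$$
\mathbb E\Big(\int_s^ta_r\,dr\Big)^4\le C_u\,(t-s)^2 .\tag{3}
$$

In particular $\sum_n\mathbb E\big(n^{-1}\int_0^na\big)^4<\infty$. Since $a$ is bounded, it follows that

$$
\frac1t\int_0^tAu(F_r)\,dr\to0\quad\text{a.s., for every }u\in C_b^2.\tag{4}
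$$

Taking $u=w^i$ and using $B_t/t\to0$ proves (a). By (3) and Kolmogorov's criterion, the processes $Y^n_t=n^{-1/2}Y_{nt}$ are tight.

### Imaginary $z$: the Gaussian limit

Fix $\theta\in\mathbb R^d$ and $s<t$, and take $u=\theta\cdot w$. We have $2uAu=A(u^2)-\theta\cdot\Gamma\theta$. Thus (4) for $u^2$, together with (H), gives

$$
R_n:=\frac1n\int_{ns}^{nt}u_ra_r\,dr\to-\tfrac12(t-s)\,\theta\cdot\bar\Gamma\theta\quad\text{in probability.}
$$

The variables $R_n$ are uniformly bounded.

Apply (2) on $[ns,nt]$ with $z=i/\sqrt n$, for large $n$. Both factors $1-zu$ are $1+O(n^{-1/2})$. Since $za/(1-zu)=za+z^2ua+O(|z|^3)$, the exponent is

$$
i\theta\cdot(Y^n_t-Y^n_s)-R_n+O(n^{-1/2}).
$$

These error bounds are deterministic. By bounded convergence,

$$
\mathbb E\big[e^{i\theta\cdot(Y^n_t-Y^n_s)}\mid\mathcal F_{ns}\big]\to e^{-\frac12(t-s)\theta\cdot\bar\Gamma\theta}\quad\text{in }L^1.\tag{5}
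$$

Let $0=t_0<\dots<t_k$. Applying (5) to one increment at a time, starting with the last, gives

$$
\mathbb E\prod_{j=1}^ke^{i\theta_j\cdot(Y^n_{t_j}-Y^n_{t_{j-1}})}\to\prod_{j=1}^ke^{-\frac12(t_j-t_{j-1})\theta_j\cdot\bar\Gamma\theta_j}.
$$

With tightness, this shows that $Y^n$ converges to a Brownian motion with covariance $\bar\Gamma$. The process $n^{-1/2}B_{n\cdot}$ has the law of $B$ and is independent of $Y^n$, and $X_0/\sqrt n\to0$. This proves (b). ∎

## 4. Proof of (c)

**Lévy case.** For $e_\xi(x)=e^{i\xi\cdot x}$ we have $Ae_\xi=-q(\xi)e_\xi$. Apply (4) to the real and imaginary parts of $e_\xi$. It shows that the time average of $e_\xi(F_r)$ tends to $0$ almost surely for every $\xi\in\Lambda^*\setminus\{0\}$. The function $\Gamma$ is periodic, and it is continuous by dominated convergence. It is therefore a uniform limit of trigonometric polynomials, and (H) follows.

**Ergodic case.** By Birkhoff's theorem, the convergence in (H) holds $\mathbb P^\mu$-almost surely. Hence it holds $\mathbb P^x$-almost surely for all $x$ outside a $\mu$-null set.

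Suppose now that $F$ is strongly ergodic. For $|g|\le1$ with $\mu(g)=0$, the Markov property gives

$$
\big|\mathbb E[g(F_s)g(F_{s+r})]\big|\le\mathbb E|P_rg(F_s)|\le\mu(|P_rg|)+\|\rho P_s-\mu\|_{TV}.
$$

By dominated convergence, the two terms tend to $0$ as $r\to\infty$ and $s\to\infty$ respectively. Integrating over $r$ and $s$ gives $\mathbb E\big(t^{-1}\int_0^tg(F_s)\,ds\big)^2\to0$. This proves (H) for every $\rho$.

**Periodic case.** Let $Q=\prod_j[0,\tau_j)$, and let $g$ be bounded, Borel and periodic. We first show that $P_tg$ is periodic under either premise. Fix $k\in\Lambda$ and $t>0$.

- Suppose the triplet determines the transition function. The process $F-k$ has the same triplet as $F$, so $P_tg(x+k)=P_tg(x)$.
- Suppose an invariant law $\mu$ of the projection is given, and view it as a measure on $Q$. Translating its mass on a Borel set $E\subset Q$ by $k$ does not change its projection. So $\int_E\big(P_tg(x+k)-P_tg(x)\big)\mu(dx)=0$ for every $E$. The integrand is continuous by Scheffé's lemma, and $\mu$ has full support because $p>0$. Hence the integrand vanishes on $Q$.

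Thus $\Pi F$ is a Markov process. By compactness, $p(1,x,y)\ge\delta/|Q|$ on $Q\times Q$ for some $\delta\in(0,1)$. Therefore $\operatorname{osc}P_1g\le(1-\delta)\operatorname{osc}g$, where $\operatorname{osc}=\sup-\inf$. It follows that

$$
|P_{t+r}g(x)-P_tg(x')|\le(1-\delta)^{\lfloor t\rfloor}\operatorname{osc}g\qquad\text{for all }x,x'\text{ and }r\ge0 .
$$

So the law of $\Pi F_t$ converges in total variation to a limit that does not depend on the starting point. This limit is the unique invariant law. The strongly ergodic argument above, applied to $\Pi F$, gives (H). The theorem is proved. ∎

## Appendix A. The frequencies must be those of $\Lambda^*$

Take $\tau=(1,\sqrt2)$ and $F_t=x+(1,\sqrt2)\beta_t$, with $\beta$ a standard Brownian motion. The symbol $q(\xi)=\frac12(\xi_1+\sqrt2\xi_2)^2$ is positive at $2\pi k/(\tau_1\tau_2)$ for all $k\in\mathbb Z^2\setminus\{0\}$. However, $\xi_0\cdot F_t$ is constant for $\xi_0=2\pi(1,-1/\sqrt2)\in\Lambda^*$.

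For $w(x)=\cos(\xi_0\cdot x)\sin(2\pi x_1)$, condition (H) holds with $\bar\Gamma=2\pi^2\cos^2(\xi_0\cdot x)$. For almost every starting point this differs from the torus average $\pi^2$.

## Appendix B. A periodic triplet alone is not enough

**Proposition.** *There are a diffusion with jumps on $\mathbb R^2$, with a $\mathbb Z^2$-periodic triplet and a continuous positive transition density, and a smooth periodic $w$, such that $Y_n/\sqrt n$ has no limit in law when $F_0=0$.*

In particular, [PS, Proposition 4.1], which passes from a periodic triplet to a periodic semigroup, fails without the uniqueness in law that its proof implicitly uses.

The idea is that a singular part of a scale function, carried by a Cantor set, is invisible to functions whose derivative vanishes on that set. We change coordinates so that all test functions have this property. The construction is in the spirit of Whitney [Wy]. Notation in this appendix is local.

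**Step 1: a diffeomorphism.** Let $Z=[0,1]\times\mathbb R$, with coordinates $(u,v)$. Call a smooth area-preserving diffeomorphism of $Z$ *admissible* if it commutes with $v\mapsto v+1$ and is the identity near $\partial Z$. We construct an admissible $\phi$ with $|\partial_u\phi|$ as small as we wish for $u\in[0.4,0.6]$.

Fix a smooth probability density $k_0$ that is positive exactly on $(-1,1)$. Put $k(x)=\eta^{-1}k_0(x/\eta)$, with $0<\eta\le0.01$. Choose a smooth $1$-periodic $T:\mathbb R\to[\frac14,\frac34]$ such that

$$
\bar k(x):=\int_0^1k(x-T(v))\,dv<\tfrac52 .
$$

A close approximation of the tent map onto $[\frac14,\frac34]$ will do, since the tent map gives $\bar k\le2$. The function

$$
\kappa(x,v)=1+\tfrac25\big(k(x-T(v))-\bar k(x)\big)
$$

is positive, has integral $1$ over $[0,1]$ in each variable, and equals $1$ for $x\notin[0.24,0.76]$. Define $\phi(u,v)=(x,y)$ by

$$
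u=\int_0^x\kappa(r,v)\,dr,\qquad y=\int_0^v\kappa(x,r)\,dr .
$$

Both $(x,v)\mapsto(u,v)$ and $(x,v)\mapsto(x,y)$ are diffeomorphisms of $Z$ with Jacobian $\kappa$, so $\phi$ is admissible.

On $[0.24,0.76]$ the function $x-\frac25\int_0^x\bar k$ increases from $0.24$ to $0.36$. So $u\in[0.4,0.6]$ forces $\int_0^xk(r-T(v))\,dr\in[0.1,0.9]$, and then $\partial_ux=1/\kappa=O(\eta)$. Finally, replacing $\phi$ by $(x(u,Lv),\,y(u,Lv)/L)$ for a large integer $L$ makes $\partial_uy$ small as well.

**Step 2: a homeomorphism.** Put $\lambda=1/15$ and $S_j(u,v)=(\lambda(j+u),v/N)$ for $j\in\{6,8\}$. Choose $\phi$, and then an integer $N\ge2$, so that $\Psi_j=\phi\circ S_j$ satisfies $\|D\Psi_j\|\le\lambda^3$. Define admissible maps by $h_0=\mathrm{id}$ and

$$
h_{n+1}=\Psi_j\circ h_n\circ S_j^{-1}\ \text{ on }S_j(Z),\qquad h_{n+1}=\phi\ \text{ elsewhere.}
$$

For a word $J$ of length $n$, let $S_J$ and $\Psi_J$ be the corresponding compositions. Then $h_{n+l}=\Psi_J\circ h_l\circ S_J^{-1}$ on the strip $S_J(Z)$, and $h_{n+l}=h_n$ off these strips. As $n\to\infty$, the union of the strips decreases to $K\times\mathbb R$ for a Cantor set $K$.

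By the chain rule, the first two derivatives of $\Psi_J$ are $O(\lambda^{3n})$. So on these strips the first two $u$-derivatives of $h_n$ and $h_{n+1}$ are $O(\lambda^n)$. Also $h_{n+1}-h_n=O(\lambda^{3n})$ and $\partial_v(h_{n+1}-h_n)=O(N^n)$. Hence $h_n$ converges uniformly to a Hölder map $h$ with continuous $\partial_uh$ and $\partial_u^2h$, and

$$
\partial_uh=0\quad\text{on }K\times\mathbb R .
$$

The map $h_n^{-1}\circ h$ equals $S_J\circ h\circ S_J^{-1}$ on the strips and the identity elsewhere. It therefore tends to the identity, so $h$ is injective. Extend $h$ to $\mathbb R^2$ so that it commutes with integer translations. It is then a proper continuous injection, hence a homeomorphism. It preserves area because the $h_n$ do, and it is the identity near $\{u\in\mathbb Z\}$.

**Step 3: many processes with one triplet.** Given $\varepsilon\in\{0,1\}^{\mathbb Z}$, let $\sigma$ be the sum of the Cantor measures on those sets $K+l$ with $\varepsilon_l=1$. Let $U$ be the diffusion on $\mathbb R$ with generator $\frac d{d\mathsf m}\frac d{d\mathsf s}$, where

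$$
\mathsf m(du)=e^u\,du,\qquad \mathsf s(du)=e^{-u}\big(du+\sigma(du)\big).
$$

By Feller's test both boundaries are natural. So $U$ is a conservative Feller process with a continuous positive transition density [IM, Chapter 4]. Since the scale is finite only at $+\infty$, we have $U_t\to+\infty$.

Let $V$ be an independent symmetric stable process with generator $A_V$ and index smaller than the Hölder exponent of $h$. Then $F=h(U,V)$ is a Feller process. It has a continuous positive density because $h$ preserves area.

For $f\in C_c^\infty$ put $g=f\circ h$. Since $\partial_ug$ vanishes on the support of $\sigma$, we have $dg/d\mathsf s=e^u\partial_ug$. The jump integral $A_Vg$ converges absolutely and uniformly. So $g$ lies in the generator domains of both coordinates, and hence in that of $(U,V)$. This gives

$$
(Af)\circ h=\partial_u^2g+\partial_ug+A_Vg .
$$

This operator does not depend on $\varepsilon$, has no killing term, and commutes with integer translations. By Courrège's theorem, a Feller generator on $C_c^\infty$ without killing has the form in Section 1, with a locally bounded triplet. Here the triplet is periodic, and hence bounded.

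**Step 4: two different limits.** Suppose first that $\varepsilon\equiv i$ is constant. The first passage times of the integers cut $U$ into pieces that are i.i.d. modulo $1$. The piece from $0$ to $1$ has mean occupation density $e^u\,\mathsf s((u\vee0,1))$ on $u<1$. Summed modulo $1$, this is $e^u\,\mathsf s((u,\infty))$.

By the strong law, time averages of $U$ modulo $1$ converge to the law $\mu_i$ with density proportional to this function. Thus $\mu_0$ is uniform, whereas near $0$ the density of $\mu_1$ is proportional to $1+Ce^u$ with $C>0$.

Choose a smooth periodic $\psi$, supported close to the integers, for which the numbers $\gamma_i=\mu_i(2\psi'^2)$ differ. Put $w(x,y)=\psi(x)$. Then $\Gamma(F_t)=2\psi'(U_t)^2$. Since $U_t\to+\infty$, the time average of $\Gamma(F_t)$ tends to $\gamma_i$ whenever $\varepsilon_l=i$ for all large $l$.

Now build $\varepsilon$ in stages. At stage $j$, set all entries not yet frozen to $i=j\bmod2$. Choose an integer $n_j>n_{j-1}$ at which the time average is within $1/j$ of $\gamma_i$ with probability at least $1-1/j$. Then freeze all entries up to a level, higher than before, that $U$ reaches by time $n_j$ with probability below $1/j$.

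For the resulting $\varepsilon$, the averages at times $n_j$ converge in probability to $\gamma_0$ along even $j$ and to $\gamma_1$ along odd $j$. The derivation of (5), with $s=0$ and $t=1$, applies along each subsequence. So $Y_n/\sqrt n$ has the two distinct limit laws $\mathcal N(0,\gamma_0)$ and $\mathcal N(0,\gamma_1)$. ∎

## References

- [BE] A. Berger, S. N. Evans, *A limit theorem for occupation measures of Lévy processes in compact groups*, arXiv:1109.3220.
- [Bh] R. N. Bhattacharya, *On the functional central limit theorem and the law of the iterated logarithm for Markov processes*, Z. Wahrsch. Verw. Gebiete 60 (1982).
- [BLP] A. Bensoussan, J.-L. Lions, G. Papanicolaou, *Asymptotic Analysis for Periodic Structures*, North-Holland, 1978.
- [BRZ] A. Brown, J. S. Rosenthal, Q. Zhou, *Markov chain CLTs: resolving open problems*, arXiv:2609.07819.
- [CCG] P. Cattiaux, D. Chafaï, A. Guillin, *Central limit theorems for additive functionals of ergodic Markov diffusions processes*, arXiv:1104.2198.
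- [EK] S. N. Ethier, T. G. Kurtz, *Markov Processes: Characterization and Convergence*, Wiley, 1986.
- [GL] M. I. Gordin, B. A. Lifšic, *The central limit theorem for stationary Markov processes*, Soviet Math. Dokl. 19 (1978).
- [GO] P. W. Glynn, D. Ormoneit, *Hoeffding's inequality for uniformly ergodic Markov chains*, Statist. Probab. Lett. 56 (2002).
- [IM] K. Itô, H. P. McKean, *Diffusion Processes and their Sample Paths*, Springer, 1965.
- [PR] Z. Palmowski, T. Rolski, *A technique for exponential change of measure for Markov processes*, Bernoulli 8 (2002), 767–785.
- [PS] G. Pang, N. Sandrić, *Ergodicity and fluctuations of a fluid particle driven by diffusions with jumps*, arXiv:1502.04440.
- [PSV] G. Papanicolaou, D. Stroock, S. R. S. Varadhan, *Martingale approach to some limit theorems*, Duke Univ. Math. Ser. III, 1977.
- [RY] D. Revuz, M. Yor, *Continuous Martingales and Brownian Motion*, 3rd ed., Springer, 1999.
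- [Wt] W. Whitt, *Proofs of the martingale FCLT*, Probab. Surv. 4 (2007).
- [Wy] H. Whitney, *A function not constant on a connected set of critical points*, Duke Math. J. 1 (1935).
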